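# Recurrence and Return Estimates for Planar Balanced Walks with Local Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk has local memory if the law of each step depends on the current site and on the earlier departures from that site. We prove that every such walk on $\mathbb Z^2$ with bounded mean-zero steps is recurrent, provided that its environment is stationary and uniformly irreducible. Furthermore, the number of returns in $n$ steps is of order $\log n$, in expectation and in probability. In particular, the horizontal–vertical walk is recurrent for every flip probability $q>0$, which settles the range $q\le 1/3$ left open by Chan. The proof regards the walk as an interleaving of independent components, one per site, and advances them in a different order.

## 1 Introduction

In a *random walk with local memory* [6], every site records how the walker has left it so far, and this record determines the law of the next departure. Walks in random environment [17], excited walks [9], and rotor walks are all of this kind. The walk is *balanced* if every step has conditional mean zero.

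A basic example is the *horizontal–vertical (H–V) walk*. Every site of $\mathbb Z^2$ carries a label H or V. The walker flips the label of its current site with probability $q$, and then makes a fair $\pm1$ step along the axis given by the new label.

Balanced planar walks can be transient, even without memory. Kesten proved that memoryless ones are recurrent if the environment is stationary, ergodic, and uniformly elliptic (see [17, Section 3.3]). His proof uses the invariant measure of the environment seen from the walker, which is not available in general when the walker changes the environment.

Results on walks with memory have therefore relied on features of particular models. Chan [5] proved that the H–V walk with independent uniform labels is recurrent for $q\in(1/3,1]$, and left smaller $q$ open. Recently, Qin [13] proved recurrence of the walk $M(2,1,2)$, which leaves a site horizontally the first time and as a simple random walk afterwards. This is a variant of the balanced excited walks of [4]; see [3] for the planar case and [11, 12, 14] for transience in higher dimensions.

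**Our Contribution:** We extend Kesten's theorem to arbitrary local memory. Consider balanced walks on $\mathbb Z^2$ with bounded steps that are *uniformly irreducible*, i.e., they can always reach each neighbouring site in bounded time with probability bounded from below. We prove the following:

- In *every* environment, the walk from a typical site of an $N\times N$ square returns to that site about $\log N$ times before leaving the square.
- In every *stationary* environment, the walk is recurrent, and its number of returns in $n$ steps is of order $\log n$.
- The H–V walk is recurrent for all $q\in(0,1]$ and all stationary initial labellings.

The memory may be unbounded, no independence or mixing of the environment is assumed, and the walk need not be close to a simple random walk. The recurrence of the H–V walk for $q>1/3$ and of $M(2,1,2)$ are special cases.

Our approach resembles the work of Ajdarów and Kučera [2] on probabilistic programs with counters. They decompose a controlled run into an interleaving of independent components. Then they pass to *pointing strategies*, which may advance any component regardless of the current state, and use this freedom to close cycles. We take one component per site. Our pointing strategy closes cycles throughout a square, scale by scale, and so computes the number of returns for all starting points at once.

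Our ingredients have known origins. Stacks of instructions go back to Diaconis and Fulton [7], and the cycles are closed by Wilson's algorithm [16]. Lemma 8 is a dual, stochastic form of the classical planar $W^{2,2}$ estimate [15]. The first half of Lemma 9 is a version of an estimate of Fabes and Stroock [8], proved by the covering argument of Krylov and Safonov [10]. Lemma 11(b) adapts the known fact that branches of the uniform spanning tree have dimension less than two [1]. We prove everything we need from these sources.

## 2 Preliminaries

For $x\in\mathbb R^2$, we write $|x|$ for the maximum norm and $\|x\|$ for the Euclidean norm. For functions, $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm. Distances refer to $|\cdot|$ unless stated otherwise, and $B(y,r)=\{x\in\mathbb Z^2: |x-y|\le r\}$.

A *dyadic square* of side $2^k$ is a translate of $\{0,\dots,2^k-1\}^2$ by a vector of $2^k\mathbb Z^2$. Its *parent* is the dyadic square of side $2^{k+1}$ containing it.

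### 2.1 Environments and Walks

Fix a finite set $D\subseteq\mathbb Z^2$ of steps, and let $L=\max_{d\in D}|d|$.

**Definition 1.** An *environment* is a family $\omega=(\omega_x)_{x\in\mathbb Z^2}$, where $\omega_x$ assigns to every word $w\in D^*$ a probability distribution on $D$ with mean zero.

The *stack* at $x$ is a random sequence of *instructions* from $D$. Given its initial segment $w$, the next instruction has law $\omega_x(w)$. Given $\omega$, different stacks are independent.

The *walk from $z$* is the sequence $X_0=z,X_1,\dots$ where $X_{t+1}-X_t$ is the first unread instruction at $X_t$. It is a martingale. We call it *recurrent* if almost surely it visits every site infinitely often.

A *residual* of $\omega$ is an environment $\omega'_x(w)=\omega_x(w_xw)$, where each $w_x$ is an initial segment of positive probability and all but finitely many $w_x$ are empty.

**Definition 2.** An environment is *$(b,\kappa)$-irreducible* if in each of its residuals, for all sites $x,y$ with $\|x-y\|=1$, the walk from $x$ visits $y$ within $b$ steps with probability at least $\kappa>0$.

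From now on, all environments are $(b,\kappa)$-irreducible. The letters $c,C$ denote positive constants that depend only on $D,b,\kappa$ and may change between occurrences.

For a unit vector $v$, one of the four unit steps $e$ satisfies $|v\cdot e|\ge1/\sqrt2$. Hence Kolmogorov's inequality gives
$$\mathbb E\,(v\cdot(X_b-X_0))^2\ge\kappa/2. \tag{1}$$
Optional stopping for $\|X_t-X_0\|^2$ then shows that, for $s\ge1$,
$$cs^2\le \mathbb E[\text{time to leave }B(X_0,s)]\le Cs^2. \tag{2}$$

### 2.2 Pointing Strategies

A *pointing strategy* repeatedly selects a site and reads the next instruction of its stack. The selection may depend on the instructions read so far and on independent random choices. The walk from $z$ is one such strategy.

At any stopping time of a pointing strategy, given its history, the unread parts of the stacks are distributed as the stacks of a residual of $\omega$. This residual is again $(b,\kappa)$-irreducible. So, every estimate proved for all environments also holds conditionally on the past. We use this throughout.

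## 3 Asymptotic Estimates for the Number of Returns

We begin with an example showing that Definition 2 covers the models of Section 1.

**Example 3.** Let $D$ consist of the four unit steps, and let $p\in(0,1/2]$. Suppose that among any $m$ consecutive instructions of a stack, each axis has conditional probability at least $p$ at least once. Then the environment is $(4m,(p/2)^{4m})$-irreducible.

Indeed, fix a $2\times2$ square containing the neighbours $x,y$, and prescribe the following moves from $x$. Step to $y$ if it is adjacent and its axis has probability at least $p$. Otherwise, step inside the square along an axis of probability at least $1/2$. Each prescribed move has probability at least $p/2$. Every second move starts at one of the two neighbours of $y$ in the square. If $y$ were missed for $4m$ moves, one of these sites would be left $m$ times, contrary to the assumption.

The H–V walk has this property with $m=1$ and $p=\min(q,1-q)$ if $0<q<1$. The H–V walk with $q=1$ and the walk $M(2,1,2)$ have it with $m=2$ and $p=1/2$.

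Let $N=2^K$ and $\Lambda=\{0,\dots,N-1\}^2$. For $z\in\Lambda$, let $U(z)$ be the number of visits to $z$, including time zero, made by the walk from $z$ before it leaves $\Lambda$. Our main technical result needs no stationarity.

**Theorem 4.** For every environment and all integers $1\le j\le K/4$,
$$\frac1{N^2}\sum_{z\in\Lambda}\mathbb E\,U(z)\le CK,
\qquad
\frac1{N^2}\sum_{z\in\Lambda}\mathbb P[U(z)<j]\le C\big(\log (K/j)\big)^{-c}.$$

Theorem 4 is proved in Section 5. A random environment is *stationary* if its law is invariant under translations of $\mathbb Z^2$. Let $V_n$ be the number of times $t<n$ at which the walk from the origin is at the origin.

**Theorem 5.** In every stationary $(b,\kappa)$-irreducible environment, the walk is recurrent. Moreover, $\mathbb E V_n\in\Theta(\log n)$, and for all $\varepsilon\in(0,1/2)$,
$$\limsup_{n\to\infty}\ \mathbb P\big[V_n\notin[\varepsilon\log n,\ \varepsilon^{-1}\log n]\big]\le C\big(\log(1/\varepsilon)\big)^{-c}.$$

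In the terminology of [2], $\log n$ is thus a *tight estimate* of the number of returns.

*Proof.* Choose $K\ge4$ least such that $N>4Ln$. A walk from the central quarter of $\Lambda$ stays in $\Lambda$ at all times $t<n$. By stationarity and Theorem 4, $\mathbb EV_n\le C\log n$. Markov's inequality bounds the upper tail.

Next, choose $K=\lfloor(\log_2n)/3\rfloor$. By (2), a walk from $z\in\Lambda$ leaves $\Lambda$ within $n$ steps except with probability $Cn^{-1/3}$. So, for $j\le K/4$, stationarity gives
$$\mathbb P[V_n<j]\le C(\log(K/j))^{-c}+Cn^{-1/3}.$$
Taking $j=\lceil\varepsilon\log n\rceil$ for small $\varepsilon$ bounds the lower tail and gives $\mathbb EV_n\ge c\log n$.

Taking $j$ fixed and $n\to\infty$ shows that the origin is almost surely visited infinitely often. By Definition 2 and the conditional Borel–Cantelli lemma, this property passes from each site to its neighbours. ∎

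Together with Example 3, this gives the following.

**Corollary 6.** The H–V walk is recurrent for every $q\in(0,1]$ and every translation-invariant law of the initial labels.

## 4 Estimates for a Single Walk

In this section, we show that a walk cannot avoid a set of positive density, and that its visits to such a set are well spread. For a dyadic square $Q$ of side $s$, let $Q^+$ be the set of sites within distance $bLs$ of $Q$. A *chain* is a sequence of sites in which consecutive sites are at distance at most $L$.

**Lemma 7.** There is a constant $r_0\ge L$ such that the following holds.

(a) Let $r\ge r_0$ and $X_0\in B(y,r)$. Let $\Gamma$ be a chain joining $B(y,r)$ to the complement of $B(y,4r)$. With probability at least $c$, the walk hits $\Gamma$ before leaving $B(y,4r)$.

(b) Let $S$ be a dyadic square, let $S'$ be $S$ or its parent, and let $X_0\in S'$. The expected time spent in $S$ before leaving $S'^+$ is at least $c|S|$.

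The proof is given in Appendix A.1.

For a stopping time $T$, put $u_T(x)=\#\{t<T:X_t=x\}$. We say that $T$ has *scale* $n\ge2$ if, given any history up to a time $t<T$, the event $T\le t+n$ has probability at least $1/2$. Then $\mathbb ET\le2n$. By (2), the exit time of $Q^+$ has scale $C|Q|$.

**Lemma 8.** If $T$ has scale $n$, then $\mathbb E\|u_T\|^2\le Cn\log n$ and $\|\mathbb Eu_T\|^2\le Cn$.

The proof is given in Appendix A.2. The two lemmata combine as follows.

**Lemma 9.** Let $Q$ be a dyadic square of side $2^l$, let $X_0\in Q$, and let $A\subseteq Q$ satisfy $|A|\ge\delta|Q|$ with $\delta>0$. Let $u=u_T$, where $T$ is the exit time of $Q^+$. For $1\le j\le l$,
$$\mathbb E\sum_{x\in A}u(x)\ge c\,\delta^{C}4^l,
\qquad
\mathbb E\sum_{x\in A}\min(u(x),j)\ge c\,\delta^{C}4^l\cdot\frac jl .$$

The proof is given in Appendix A.3. Recurrence will come from the factor $1/l$, whose sum over all scales diverges.

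## 5 A Pointing Strategy That Closes Cycles

In this section, we prove Theorem 4. We fix an environment and the square $\Lambda$.

### 5.1 Cycle Decomposition

Our pointing strategy maintains a set $\mathcal T$ of *closed* sites, initially $\mathbb Z^2\setminus\Lambda$. Let $o(x)$ be the number of instructions read at $x$ so far.

A *launch* from a site runs a walk $X_0,\dots,X_T$ from that site, using unread instructions, until it first hits $\mathcal T$. Its *loop erasure* $\lambda_0,\lambda_1,\dots$ is defined by
$$\lambda_0=X_0,\qquad t_i=\max\{t\le T:X_t=\lambda_i\},\qquad \lambda_{i+1}=X_{t_i+1}\ \text{ if }t_i<T .$$
The sites $\lambda_i$ with $t_i<T$ are then added to $\mathcal T$. The instruction read at time $t_i$ is the *arrow* of $\lambda_i$. No further instruction is ever read at a closed site.

The next lemma is a form of Wilson's cycle-popping theorem [16]. It is proved in Appendix B.1.

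**Lemma 10.** For every sequence of launches, $o(z)=U(z)$ as soon as $z\in\Lambda$ is closed.

The strategy works in *phases* $k=K,K-1,\dots,0$. Phase $k$ consists of

- a launch from each of the $4^{K-k}$ sites of $\Lambda\cap2^k\mathbb Z^2$, followed by
- $4^{K-k}$ *random launches*, from independent uniformly chosen sites of $\Lambda$.

After phase $0$, all sites are closed. Hence $o\le U$ at all times, and $o=U$ at the end. Throughout phase $k$, every site is within distance $2^{k+1}$ of $\mathcal T$.

We need to know that launches are short and that the paths they close are thin.

**Lemma 11.** There is a constant $\gamma\in(0,1]$ such that every launch of phase $k$ satisfies the following, conditionally on the past.

(a) Its expected length is at most $C4^k$.

(b) For $s=2^l\le2^k$, the expected number of dyadic squares of side $s$ containing a site closed by this launch is at most $C(2^k/s)^{2-\gamma}$.

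The proof is given in Appendix B.2.

### 5.2 Proof of Theorem 4

By Lemma 10, $\sum_zU(z)$ is the total length of all launches. By Lemma 11(a), its expectation is at most
$$\sum_{k=0}^K2\cdot4^{K-k}\cdot C4^k\le CKN^2 .$$
This is the first inequality.

For the second, put $\delta=N^{-2}\sum_z\mathbb P[U(z)<j]$, and assume $\delta>0$. We follow the set and the potential
$$A=\{z\in\Lambda:o(z)<j\},\qquad \Phi=\sum_{z\in\Lambda}\min(o(z),2j).$$
The potential never decreases and never exceeds $2jN^2$. Since $o\le U$, we have $\mathbb E|A|\ge\delta N^2$ before every launch.

Consider a random launch of phase $k$. Let $0\le h\le k$, let $s=2^{k-h}$, and let $Q$ be the dyadic square of side $s$ containing the starting site. Then $Q$ is uniform among such squares of $\Lambda$ and independent of the past. Therefore
$$\mathbb P\big[\,|A\cap Q|\ge\delta|Q|/2\,\big]\ge\delta/2. \tag{3}$$
Counting the squares near the boundary of $\Lambda$, and applying Lemma 11(b) to all earlier launches, we get
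$$\mathbb P[Q^+\cap\mathcal T\ne\emptyset]\le
C\,\frac{s^2}{N^2}\Big(\frac Ns+\sum_{i=k}^K4^{K-i}(2^i/s)^{2-\gamma}\Big)\le C\,2^{-\gamma h}. \tag{4}$$
Let $h\ge0$ be least such that the right-hand side of (4) is at most $\delta/4$. Then $2^{-h}\ge c\,\delta^{1/\gamma}$. If $h>K/2$, then $\delta\le C2^{-\gamma K/2}$ and we are done. So assume $h\le K/2$.

Let $l=k-h$ satisfy $j\le l\le K-h$. By (3) and (4), with probability at least $\delta/4$ the set $A$ has density at least $\delta/2$ in $Q$ and $Q^+$ contains no closed site. On this event, the launch runs at least until it leaves $Q^+$. If it visits $z\in A\cap Q$ exactly $u(z)$ times until then, the contribution of $z$ to $\Phi$ grows by at least $\min(u(z),j)$.

By Lemma 9, the expected growth of $\Phi$ during phase $k$ is therefore at least
$$4^{K-k}\cdot\frac\delta4\cdot c\,\delta^C4^{k-h}\,\frac jl\ \ge\ c\,\delta^{C}N^2\,\frac jl .$$
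Summing over these phases and using $j\le K/4$, we obtain
$$2jN^2\ \ge\ c\,\delta^CN^2j\sum_{l=j}^{K-h}\frac1l\ \ge\ c\,\delta^CN^2j\log(K/j).$$
Hence $\delta\le C(\log(K/j))^{-c}$. ∎

### 5.3 A Note about the Assumptions

Neither assumption of Theorem 5 can simply be dropped. Without stationarity, there are transient walks that are balanced, memoryless, and uniformly elliptic; see Gantert's example in [17, Section 3.3].

For irreducibility, give all rows and columns independent weights, uniform in $[0,1]$. At every site, let the walker make a fair unit step along the heavier of the two lines through that site. This environment is stationary and balanced. The larger weight at the current site never decreases. It increases infinitely often, because a simple random walk along a line eventually meets a heavier line. So every site is visited only finitely often.

The degenerate walk $M(1,1)$ of [4] is not uniformly irreducible, and our theorems make no claim about it.

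## 6 Conclusions

We showed that local memory does not destroy the recurrence of balanced planar walks in stationary, uniformly irreducible environments, and that it does not change the order of the number of returns. The argument needs neither an invariant measure nor a scaling limit. Reordering the components turns a question about one site into a question about the total work done in a square.

Two questions remain. Our bound on the probability of no return within $n$ steps is a negative power of $\log\log n$, and we expect that a negative power of $\log n$ holds. Also, we do not know whether all walks of this class are transient in dimension $d\ge3$, since both Lemma 7(a) and the proof of Lemma 8 are specific to the plane.

## A Proofs for Section 4

### A.1 Proof of Lemma 7

We first show that the walk can follow a prescribed route. Let $f(x)=\exp(-\beta\|x-y\|^2/\rho^2)$, and let $a$ be the covariance matrix of the next $b$ steps. With $v=(x-y)/\rho$,
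$$\operatorname{tr}\big(a\nabla^2f(x)\big)=\rho^{-2}f(x)\,\big(4\beta^2\,v^{\mathsf T}av-2\beta\operatorname{tr}a\big).$$
By (1), we can fix $\beta$ so that the last bracket is at least $1$ whenever $\|v\|\ge1$. The Taylor remainder over $b$ steps is $O(\rho^{-3})$. So, if $\rho$ exceeds a suitable constant, $f(X_{bt})$ is a submartingale as long as $\rho\le\|X_{bt}-y\|\le3\rho$.

Suppose that $\|X_0-y\|\le2\rho$. By optional stopping, with probability at least $e^{-4\beta}-e^{-9\beta}$ the walk comes within Euclidean distance $\rho$ of $y$ before that distance exceeds $4\rho$. Now take a polygonal line of length at most $M\rho$ starting at $X_0$, and apply this to points spaced at most $\rho$ apart along it. The walk follows the line within distance $5\rho$ with probability at least $c^{M+1}$.

(a) Take $\rho=r/1000$. Choose a line of length at most $50r$ that goes straight to the annulus $2r\le|x-y|\le3r$, runs once around $y$ inside it, and then crosses itself. Let the crossing occur at the common midpoint of two perpendicular segments of length $r/2$.

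If the walk follows this line, its linear interpolation contains a closed curve surrounding $B(y,r)$. This curve meets the interpolation of $\Gamma$. Hence, with probability at least $c$, the walk comes within distance $2L$ of a site of $\Gamma\cap B(y,3.5r)$ before leaving $B(y,4r)$. From the first such time, Definition 2 lets it hit that site within $4Lb$ steps with probability at least $\kappa^{4L}$. For large $r_0$, these steps stay in $B(y,4r)$.

(b) Let $s$ be the side of $S$. If $s$ is large, take $\rho=s/100$ and follow the segment from $X_0$ to the centre of $S$. By (2), the walk then spends expected time at least $cs^2$ in $S$. If $s$ is bounded by a constant, apply Definition 2 along a shortest nearest-neighbour path in $S'$ from $X_0$ to $S$. In both cases, the walk stays in $S'^+$. ∎

### A.2 Proof of Lemma 8

Write $\hat f(\theta)=\sum_xf(x)e^{i\theta\cdot x}$ for $\theta\in[-\pi,\pi]^2$. Integrals use the normalized Lebesgue measure. We start with a deterministic inequality.

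**Lemma 12.** For $d\in B(0,bL)$, let $P_d:\mathbb Z^2\to[0,\infty)$ be finitely supported. Put $u=\sum_dP_d$ and $G=\sum_dP_d\,dd^{\mathsf T}$. Assume that, at every site, $\sum_dP_d\,d=0$ and $G\succeq(\kappa/2)\,u\,I$. Then $\|u\|\le C\|H\|$, where
$$H(\theta)=\|\theta\|^{-2}\sum_d\hat P_d(\theta)\,(e^{i\theta\cdot d}-1).$$

*Proof.* Let $v=\theta/\|\theta\|$. When the exponential is expanded, the linear term cancels, and so
$$|v^{\mathsf T}\hat G(\theta)v|\le2|H(\theta)|+C\|\theta\|\sum_d|\hat P_d(\theta)|. \tag{5}$$

For a complex symmetric $2\times2$ matrix $M$, put
$$\Delta(M)=\operatorname{Re}(M_{11}\overline{M_{22}})-|M_{12}|^2=\det\operatorname{Re}M+\det\operatorname{Im}M .$$
This expression is unchanged by rotations of the coordinates. Taking $v$ as the first basis vector gives
$$\Delta(M)\le|v^{\mathsf T}Mv|\cdot\|M\|_F, \tag{6}$$
where $\|\cdot\|_F$ is the Frobenius norm.

Let $\varphi(x)=\exp(-(|x_1|+|x_2|)/R)$ with $R\ge1$. The first differences of $\varphi$ are bounded in absolute value by $2\varphi/R$, and $0\le P_d\le u$. So Plancherel's theorem gives
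$$\big\|\,\|\theta\|\,\hat\varphi\,\hat P_d\big\|\le CR^{-1}\|\varphi*u\|. \tag{7}$$
At every site, both eigenvalues of $\varphi*G$ lie between $c\,\varphi*u$ and $C\,\varphi*u$. Using Plancherel's theorem, (5)–(7), and the Cauchy–Schwarz inequality, we get
$$c\|\varphi*u\|^2\le\sum_x\det(\varphi*G)(x)=\int\Delta(\hat\varphi\hat G)
\le C\|\varphi*u\|\Big(\|\varphi\|_{\ell^1}\|H\|+R^{-1}\|\varphi*u\|\Big).$$
The constants do not depend on $R$. Fix $R$ large enough to absorb the last term. The claim follows because $u\le\varphi*u$. ∎

We prove Lemma 8 first for the deterministic time $n$. Let $\mathcal F_t$ be the history up to time $t$, and put
$$P_d(x)=\sum_{t<n}\mathbf 1[X_t=x]\;\mathbb P[X_{t+b}-X_t=d\mid\mathcal F_t].$$
Then $u=u_n$. By (1), Lemma 12 applies both to $(P_d)$ and to $(\mathbb EP_d)$. Taylor's formula gives $|H|\le Cn$.

Put $Y_t=e^{i\theta\cdot X_{t+b}}-e^{i\theta\cdot X_t}$. Then
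$$\|\theta\|^2H(\theta)=\sum_{t<n}\mathbb E[Y_t\mid\mathcal F_t]
=\sum_{t<b}\big(e^{i\theta\cdot X_{n+t}}-e^{i\theta\cdot X_t}\big)-\sum_{t<n}\big(Y_t-\mathbb E[Y_t\mid\mathcal F_t]\big).$$
The first sum on the right has modulus at most $2b$ and second moment at most $Cn\|\theta\|^2$. The second sum splits, according to $t\bmod b$, into $b$ mean-zero martingales with increments at most $C\|\theta\|$. Therefore
$$\mathbb E|H(\theta)|^2\le C\min(n^2,\ n\|\theta\|^{-2}),\qquad
|\mathbb EH(\theta)|^2\le C\min(n^2,\ \|\theta\|^{-4}).$$
Integrating over $\theta$ gives $\mathbb E\|u_n\|^2\le Cn\log n$ and $\|\mathbb Eu_n\|^2\le Cn$.

Now let $T$ have scale $n$. Then $u_T\le\sum_{i\ge0}\mathbf 1[T>in]\,u^{(i)}$, where $u^{(i)}$ counts the visits during $[in,(i+1)n)$. Also, $\mathbb P[T>in]\le2^{-i}$. Condition on $\mathcal F_{in}$ and use the triangle inequality to get
$$(\mathbb E\|u_T\|^2)^{1/2}\le C\sum_i2^{-i/2}\sqrt{n\log n},\qquad
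\|\mathbb Eu_T\|\le C\sum_i2^{-i}\sqrt n .$$
Both series converge. ∎

### A.3 Proof of Lemma 9

For $E\subseteq Q$, put $\nu(E)=\mathbb E\sum_{x\in E}u(x)$. Call a dyadic square $S\subseteq Q$ *full* if $|S\setminus A|\le\eta|S|$, where the constant $\eta\in(0,1)$ is chosen next.

Let $S$ be full, and let $S'\subseteq Q$ be $S$ or its parent. By Lemma 7(b), Lemma 8, and the Cauchy–Schwarz inequality, a walk started in $S'$ spends expected time at least
$$c|S|-C\sqrt{|S'|}\sqrt{\eta|S|}$$
in $A\cap S$ before leaving $S'^+$. Fix $\eta$ so that this is at least $c|S|/2$. In particular, $\nu(A)\ge c|Q|$ if $Q$ is full.

Split the visits to $S'$ into episodes, each starting in $S'$ and ending on leaving $S'^+\subseteq Q^+$. By (2), each episode has expected length at most $C|S|$. Summing over the episodes gives
$$\nu(A\cap S)\ge c\,\nu(S'). \tag{8}$$

Suppose that $Q$ is not full. Take the parents of the maximal full squares, and keep those that are maximal under inclusion. They are pairwise disjoint, and none of them is full. Their union $A'$ contains $A$, because each site of $A$ is a full square. By this and (8),
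$$|A'|\ge|A|/(1-\eta),\qquad \nu(A)\ge c\,\nu(A').$$
Replace $A$ by $A'$ and repeat. After at most $C\log(1/\delta)$ rounds, $Q$ is full. Hence the original set satisfies $\nu(A)\ge c\,\delta^C4^l$.

For the second inequality, note that $u^2\le\min(u,j)\,(u+u^2/j)$. By the Cauchy–Schwarz inequality, Lemma 8, and $j\le l$,
$$\nu(A)^2\le\mathbb E\sum_{x\in A}\min(u(x),j)\cdot\Big(\mathbb ET+\frac{\mathbb E\|u\|^2}{j}\Big)
\le\mathbb E\sum_{x\in A}\min(u(x),j)\cdot C4^l\,\frac lj .$$
The claim now follows from the first inequality. ∎

## B Proofs for Section 5

### B.1 Proof of Lemma 10

Consider the end of a launch after which $z$ is closed. The instructions read so far consist of the arrows and of closed paths inside $\Lambda$, namely the erased loops. Each arrow is the last instruction read from its stack. The arrows lead from $z$ out of $\Lambda$ along a simple path $\pi$.

Let $I$ consist of the instructions on the erased loops and the arrows of $\pi$. Then:

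- $I$ contains an initial segment of each stack, which has length $o(z)$ at $z$;
- every site of $\Lambda\setminus\{z\}$ has equally many incoming and outgoing instructions in $I$, and $z$ has one more outgoing than incoming;
- the last arrow of $\pi$ is the only instruction of $I$ that leads out of $\Lambda$.

Run the walk from $z$ on the original stacks. By the first two properties, whenever it is in $\Lambda$ and has used only instructions of $I$, its next instruction also belongs to $I$. Since $I$ is finite, the walk leaves $\Lambda$, and it does so by the last arrow of $\pi$.

Suppose it has used the arrow of a site $x\ne z$ on $\pi$. Then it has used all instructions of $I$ that leave $x$. Hence it has also used all instructions of $I$ that enter $x$, including the preceding arrow of $\pi$. By backward induction along $\pi$, it has used the arrow of $z$. So it departs from $z$ exactly $o(z)$ times. ∎

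### B.2 Proof of Lemma 11

Let $\mathcal T$ be the closed set before the launch, and let $T$ be the length of the launch. Every site of $\mathcal T$ is joined to infinity by a chain in $\mathcal T$. Lemma 7(a), together with (2) and Markov's inequality, therefore gives the following for every $a\ge1$:

> If the walker is within distance $a$ of $\mathcal T$, it hits $\mathcal T$ within $Ca^2$ steps with probability at least $c$.

Taking $a=2^{k+1}$ and repeating a bounded number of times shows that $T$ has scale $C4^k$. This proves (a).

The same statement shows that the expected time spent within distance $a$ of $\mathcal T$ before $T$ is at most $Ca^2$. By Lemma 8, the expected time spent in $B(X_0,a)$ before $T$ is at most $Ca2^k$.

For (b), put $a=\lceil\sqrt{s2^k}\,\rceil$, so that $s\le a\le2^k$. For the analysis only, let the walk continue after $T$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the walk is outside $B(X_{\tau_i},s)$. The intervals $[\tau_i,\tau_{i+1})$ with $\tau_i<T$ are called *pieces*. A piece is *near* if $X_{\tau_i}$ is within distance $a$ of $\mathcal T\cup\{X_0\}$, and *far* otherwise.

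By (2), each piece has conditional expected length at least $cs^2$, and the last piece extends beyond $T$ by at most $Cs^2$ in expectation. A near piece stays within distance $2a$ of $\mathcal T\cup\{X_0\}$. Hence
$$\mathbb E\,\#\{\text{pieces}\}\le C4^k/s^2,\qquad
\mathbb E\,\#\{\text{near pieces}\}\le Ca2^k/s^2. \tag{9}$$

A piece *survives* if it contains one of the times $t_m<T$ in the definition of the loop erasure. We claim that a far piece survives with probability at most $C(s/a)^c$, given $\mathcal F_{\tau_i}$.

Put $y=X_{\tau_i}$ and $r_1=\max(s+L,r_0)$. We may assume $4r_1\le a$, since otherwise the claim is trivial. Then $\tau_{i+1}<T$. Let $\Gamma$ be the loop erasure of $X_0,\dots,X_{\tau_{i+1}}$, cut at its first site in $B(y,r_1)$. This chain is known at time $\tau_{i+1}$, and it joins $B(y,r_1)$ to the site $X_0\notin B(y,a)$.

Suppose that $t_m$ lies in the piece. Then $\lambda_0,\dots,\lambda_m$ is an initial segment of the loop erasure of $X_0,\dots,X_{\tau_{i+1}}$, and $\lambda_m\in B(y,s)$. So $\Gamma\subseteq\{\lambda_0,\dots,\lambda_m\}$. These sites are not visited during $(t_m,T]$. Thus survival requires the walk to avoid $\Gamma$ during $[\tau_{i+1},T]$.

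However, the walk must leave $B(y,a)$ to reach $\mathcal T$. Apply Lemma 7(a) successively with $r=r_1,8r_1,8^2r_1,\dots$, as long as $4r\le a$. Each trial starts when the previous one ends, which is possible because $4r+L\le8r$. Each trial hits $\Gamma$ with conditional probability at least $c$. There are at least $\log_8(a/s)-C$ trials, and the claim follows.

Every newly closed site is visited during a surviving piece, and each piece meets at most nine dyadic squares of side $s$. By (9) and the claim, the expected number of squares in (b) is at most
$$C\,\frac{4^k}{s^2}\Big(\Big(\frac sa\Big)^c+\frac a{2^k}\Big)\le C\Big(\frac{2^k}{s}\Big)^{2-\gamma}$$
for a constant $\gamma\in(0,1]$. ∎
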